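# The Calabi invariant and translation numbers on Liouville domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maruyama extended the Calabi homomorphism of the closed 2-disk to a homogeneous quasi-morphism $\bar\tau$ on the group of all symplectomorphisms of the disk, and proved that $p^*\bar\tau+2R=\pi^2\,\widetilde{\rm rot}$. We construct such an extension, and prove the corresponding formula, for every Liouville domain of dimension at most four. In all dimensions we do the same for strongly convex domains, generic star-shaped domains, and unit cotangent disk bundles of non-simply-connected manifolds. We compute the defect of the extension exactly. For balls, and for all Zoll domains, we prove that no homogeneous extension has smaller defect. The main step is to construct a probability measure on closed Reeb orbits that is invariant under all strict contactomorphisms, without assuming nondegeneracy.

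## 1. Introduction

### 1.1 Known results

The Calabi homomorphism is defined on the symplectomorphisms of the closed disk $D$ that fix $\partial D$ pointwise. Tsuboi [Ts] related it to the Euler class of circle bundles and showed that it does not extend to a homomorphism ${\rm Symp}(D)\to\mathbb R$. Using a transgression formula of Moriyoshi [Mo], Maruyama [M1] showed that $\tau(g)=\int_Dg^*\lambda\wedge\lambda$ is a quasi-morphism whose homogenization $\bar\tau$ extends the Calabi homomorphism. His main theorem is the identity
$$p^*\bar\tau+2R=\pi^2\,\widetilde{\rm rot}\tag{1}$$
on the universal cover of ${\rm Symp}(D)$. Here $R$ is the integral of the Hamiltonian and $\widetilde{\rm rot}$ is Poincaré's translation number on $\partial D$.

Joly [J] obtained the extension and identity (1) for $C^1$ symplectomorphisms of the disk. Tsuboi's formula has versions for other surfaces with one boundary component, due to Bowden [Bo] and, in the non-orientable case, to Kim and Maruyama [KM]. All these results are two-dimensional.

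Tsuboi suggested looking for a higher-dimensional analogue of his theorem. Maruyama [M2] gave one for volume-preserving diffeomorphisms, in which the Calabi invariant is replaced by a cohomology class of higher degree. The Calabi quasi-morphisms of [EP, BEP] address a different problem: they extend the Calabi homomorphisms of displaceable subsets, on closed manifolds or with compact support. I know of no version of (1) in dimension greater than two.

There are two obstacles in higher dimensions. First, the boundary is no longer a circle, and its characteristics need not close. Second, the direct generalization $\int g^*\lambda\wedge\lambda\wedge\omega^{n-1}$ of $\tau$ is not a quasi-morphism even for ellipsoids (§5.4).

### 1.2 Setting

Manifolds and diffeomorphisms are $C^\infty$. A *Liouville domain* $(M,\lambda)$ is a compact connected $2n$-manifold with boundary $Y$ and a 1-form $\lambda$ satisfying two conditions: $\omega=d\lambda$ is symplectic, and, with $\alpha=\lambda|_Y$, the form $\nu=\alpha\wedge(d\alpha)^{n-1}$ is a positive volume form on $Y$. We write

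- $V=\int_M\omega^n=\int_Y\nu$;
- $Z$ for the Reeb field of $\alpha$, $\Phi^t$ for its flow, and $\xi=\ker\alpha$;
- $F_T$ for the fixed set of $\Phi^T$;
- $S=\{\psi\in{\rm Diff}(Y):\psi^*\alpha=\alpha\}$ for the group of strict contactomorphisms, which contains the Reeb flow in its centre.

Let $G$ be the group of all diffeomorphisms $g$ of $M$ such that $g^*\lambda-\lambda=df$ for some function $f$, called an *action function* of $g$. No boundary or isotopy condition is imposed. If $H^1(M;\mathbb R)=0$, then $G={\rm Symp}(M)$.

Let $G_{\rm rel}$ consist of those $g\in G$ with $g|_Y={\rm id}$ that have an action function $f$ vanishing on $Y$. The last condition is automatic if $Y$ is connected. With this $f$ and the sign convention of [M1], the Calabi homomorphism is
$${\rm Cal}(g)=\int_Mg^*\lambda\wedge\lambda\wedge\omega^{n-1}=-\int_Mf\,\omega^n\qquad(g\in G_{\rm rel}).$$

**Definition.** An *orbit measure of period $T$* is an $S$-invariant Borel probability measure $\mu$ on $Y$ concentrated on the closed Reeb orbits of minimal period $T$.

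Given an orbit measure, put
$$\tau_\mu(g)=V\int_Yf\,d\mu-\int_Mf\,\omega^n\qquad(g\in G).$$
This does not depend on the choice of the action function $f$.

Let $\widetilde G$ be the group of smooth paths $(g_t)_{t\in[0,1]}$ in $G$ starting at the identity, modulo smooth homotopy with fixed ends. Let $p:\widetilde G\to G$ be the endpoint map. Each path is generated by vector fields $X_t$ tangent to $Y$, with $\iota_{X_t}\omega=dH_t$. Put
$$R_\mu(g_t)=\int_0^1\ell(H_t)\,dt,\qquad \ell(H)=\int_MH\omega^n-\frac n{n+1}\int_YH\nu-\frac V{n+1}\int_YH\,d\mu,$$
$$\Lambda_\mu(g_t)=\int_Y\Big(\int_0^1\alpha(X_t)(g_tx)\,dt\Big)d\mu(x).$$
Thus $\Lambda_\mu$ is the mean $\alpha$-length of the boundary trajectories, and depends only on the boundary isotopy. If each $H_t$ vanishes on $Y$, then $R_\mu=\int_0^1\!\int_MH_t\,\omega^n dt$.

The *defect* of a function $q$ on a group is $D(q)=\sup_{g,h}|q(gh)-q(g)-q(h)|$. If it is finite, $q$ is a *quasi-morphism*, with homogenization $\bar q(g)=\lim q(g^k)/k$.

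### 1.3 New results

**Theorem A.** *An orbit measure exists in each of the following cases.*

1. *$\dim M\le4$.*
2. *$M\subset\mathbb R^{2n}$ is a convex body whose smooth boundary has positive definite second fundamental form, $0\in{\rm int}\,M$, and $\lambda=\frac12\sum(x_jdy_j-y_jdx_j)$.*
3. *$M$ is the unit cotangent disk bundle of a closed connected Riemannian manifold that is not simply connected.*
4. *For some $T>0$, the set $F_T$ is a nonempty submanifold with tangent spaces $\ker(d\Phi^T-I)$.*
5. *The Reeb flow has at least one nondegenerate closed orbit.*

Cases 1–3 make no assumption on the Reeb dynamics. Case 5 includes generic star-shaped domains in $\mathbb R^{2n}$, since closed orbits exist by [Ra] and are generically nondegenerate.

**Theorem B.** *Let $\mu$ be an orbit measure of period $T$ on the boundary of a $2n$-dimensional Liouville domain.*

1. *$\tau_\mu$ is a quasi-morphism on $G$, and $\bar\tau_\mu$ extends ${\rm Cal}$.*
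2. *$R_\mu$ is a homomorphism on $\widetilde G$ and $\Lambda_\mu$ is a quasi-morphism on $\widetilde G$. With $\widetilde{\rm rot}_\mu=\bar\Lambda_\mu/T$,*
$$\boxed{\,p^*\bar\tau_\mu+(n+1)R_\mu=VT\;\widetilde{\rm rot}_\mu.\,}\tag{2}$$
3. *$D(\bar\tau_\mu)=VT$.*

In particular, if $h\in G_{\rm rel}$ is a product of $k\geq1$ commutators in $G$, then $|{\rm Cal}(h)|\le(2k-1)VT$.

A Liouville domain is *Zoll* if all its Reeb orbits are closed with the same minimal period $T$. In that case $\nu/V$ is an orbit measure.

**Theorem C.** *Let $M$ be Zoll and $\mu=\nu/V$. Then $\tau_\mu(g)=\int_Mg^*\lambda\wedge\lambda\wedge\omega^{n-1}$. Every homogeneous quasi-morphism on $G$ extending ${\rm Cal}$ has defect at least $VT$. Hence ${\rm Cal}$ does not extend to a homomorphism on $G$, and $\bar\tau_\mu$ has the least possible defect.*

For the unit ball in $\mathbb R^{2n}$ we have $V=\pi^n$ and $T=\pi$. So
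$$p^*\bar\tau_\mu+(n+1)R_\mu=\pi^{n+1}\,\widetilde{\rm rot}_\mu,$$
and the optimal defect is $\pi^{n+1}$. For $n=1$ this identity is (1).

I do not know whether every Liouville domain with a closed Reeb orbit has an orbit measure. In particular, I do not treat all star-shaped domains of dimension at least six.

### 1.4 Standard facts

We use the following from [Ca, Chapter 2].

- Every quasi-morphism satisfies $D(\bar q)\le2D(q)$.
- A homogeneous quasi-morphism is conjugation invariant and additive on commuting elements. Its absolute value on a commutator is at most its defect. If it vanishes on a normal subgroup, it descends to the quotient.
- On increasing homeomorphisms of $\mathbb R$ commuting with translation by $2\pi$, the translation number ${\rm tn}(b)=\lim b^k(0)/k$ is $C^0$-continuous and has defect at most $2\pi$.

## 2. The quasi-morphism and the formula

The pairs $(g,f)$, with $f$ an action function of $g\in G$, form a group $\widehat G$ under
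$$(g,f)(h,k)=(gh,\ f\circ h+k).$$
This is the central extension studied in [ILM, GK]. The map $\mathcal I(g,f)=\int_Mf\omega^n$ is a homomorphism on $\widehat G$.

Let $\mathcal L=\{u\in C^\infty(Y):1+Zu>0\}$. For $u\in\mathcal L$ put $\Phi^u(x)=\Phi^{u(x)}(x)$. Then
$$(\Phi^u)^*\alpha=\alpha+du,\qquad(\Phi^u)^*\nu=(1+Zu)\nu.\tag{3}$$
In the time parameter of the orbit through $x$, the map $\Phi^u$ is
$$u_x(t)=t+u(\Phi^tx).$$
This is an increasing diffeomorphism of $\mathbb R$ commuting with translation by every period of $x$. So $\Phi^u$ is bijective on each orbit, and by (3) it is a diffeomorphism of $Y$.

**Lemma 1.** *If $(g,f)\in\widehat G$, then $u=f|_Y$ lies in $\mathcal L$, and $g|_Y=\psi\circ\Phi^u$ for some $\psi\in S$. Consequently $g$ preserves each $F_T$, and $h\circ g=h\circ\psi$ for every Reeb-invariant function $h$ on $Y$ or on $F_T$.*

*Proof.* We have $(g|_Y)^*\alpha=\alpha+du$, so $(g|_Y)^*\nu=(1+Zu)\nu$. Since $g$ preserves the orientation of $M$, it preserves that of $Y$. Hence $u\in\mathcal L$. By (3), $\psi=g|_Y\circ(\Phi^u)^{-1}$ preserves $\alpha$. The last assertion follows because $\Phi^u$ preserves each orbit and $\psi$ commutes with the flow. ∎

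### Proof of Theorem B(1)

Let $(g,f),(h,k)\in\widehat G$. For $x\in F_T$, let $f^\sharp(x)=\frac1T\int_0^Tf(\Phi^tx)\,dt$. Since $Zf>-1$, for $t\ge0$ we have
$$f(\Phi^tx)\ge f(x)-t,\qquad f(\Phi^{-t}x)\le f(x)+t.$$
Averaging over $t\in[0,T]$ gives $|f-f^\sharp|\le T/2$ on $F_T$.

By Lemma 1 and the $S$-invariance of $\mu$,
$$\int f^\sharp\circ h\,d\mu=\int f^\sharp d\mu=\int f\,d\mu.$$
Therefore
$$|\tau_\mu(gh)-\tau_\mu(g)-\tau_\mu(h)|=V\Big|\int(f\circ h-f)\,d\mu\Big|=V\Big|\int(f-f^\sharp)\circ h\,d\mu\Big|\le\frac{VT}2.$$
So $\tau_\mu$ is a quasi-morphism and
$$D(\bar\tau_\mu)\le VT.\tag{4}$$
On $G_{\rm rel}$, the function $\tau_\mu$ equals the homomorphism ${\rm Cal}$. Hence so does $\bar\tau_\mu$. ∎

### Proof of Theorem B(2)

The Hamiltonian field of $H$ is tangent to $Y$ exactly when $H|_Y$ is Reeb-invariant. For such $H$, Lemma 1 gives $\ell(H\circ g)=\ell(H)$ for all $g\in G$. Differentiating along the flow of a second such function $H'$ gives $\ell(\{H,H'\})=0$. Also $\ell$ vanishes on constants.

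Consider a homotopy $g_{s,t}$ with fixed ends, with Hamiltonians $H$ in the $t$-direction and $H'$ in the $s$-direction. Then $\partial_sH-\partial_tH'=\pm\{H,H'\}$ up to a function of $(s,t)$ alone [Ba], and $H'$ is constant on $M$ for $t=0,1$. Applying $\ell$ and integrating in $t$ shows that $R_\mu$ is well defined on $\widetilde G$.

If $g_t$ and $h_t$ are generated by $H_t$ and $H_t'$, then $g_th_t$ is generated by $H_t+H'_t\circ g_t^{-1}$. So $R_\mu$ is a homomorphism.

By Cartan's formula, an action function of $g_1$ is
$$f=\int_0^1\big(H_t+\lambda(X_t)\big)\circ g_t\,dt.\tag{5}$$
Lemma 1 then gives
$$\int_Yf\,d\mu=\int_0^1\!\!\int_YH_t\,d\mu\,dt+\Lambda_\mu(g_t).$$
Contracting $\lambda\wedge\omega^n=0$ with $X_t$ gives $\lambda(X_t)\omega^n=-n\,dH_t\wedge\lambda\wedge\omega^{n-1}$. By Stokes' theorem,
$$\int_Mf\omega^n=\int_0^1\Big((n+1)\int_MH_t\omega^n-n\int_YH_t\nu\Big)dt.$$
Combining the last two displays,
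$$\tau_\mu(g_1)+(n+1)R_\mu(g_t)=V\Lambda_\mu(g_t).$$
Thus $\Lambda_\mu$ is a well-defined quasi-morphism on $\widetilde G$. Homogenizing gives (2). ∎

## 3. Invariant measures on degenerate sets of closed orbits

The set $F_T$ may be a singular set of measure zero, and $S$ need not be amenable. So neither restricting $\nu$ nor averaging produces an invariant measure in general. We instead take a limit of weighted volumes of the sets where a return time is close to $T$.

The return time depends on a choice of local sections, which $S$ does not preserve. We correct for this by Moser's path method, as in the usual proofs of the Morse lemma and of Tougeron's determinacy theorem. The weight is modelled on the stationary-phase density of a clean fixed set in [DG].

Fix a Riemannian metric on $Y$, with distance $d$, and fix $T>0$. Throughout this section, **$K$ is a nonempty $S$-invariant subset of $F_T$ that is open and closed in $F_T$.** For $x\in F_T$ put
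$$A_x=(d\Phi^T_x-I)|_{\xi_x}\in{\rm End}(\xi_x).$$

### 3.1 Gauges and return times

A *gauge* is a smooth function $a(x,y)$, defined near the diagonal of $Y\times Y$, such that
$$a(x,x)=0,\qquad d_ya|_{(x,x)}=\alpha_x.$$
It follows that $d_xa|_{(x,x)}=-\alpha_x$. An example is $\alpha(\exp_x^{-1}y)$. Gauges form a convex set, and any two differ by $O(d(x,y)^2)$. If $a$ is a gauge and $\psi\in S$, then $a^\psi(x,y)=a(\psi x,\psi y)$ is a gauge.

We have $\partial_ta(x,\Phi^tx)=1$ on $K\times\{T\}$. The implicit function theorem therefore gives a smooth function $t_a$ near $K$, unique as a germ, such that
$$t_a|_K=T,\qquad a(x,P_ax)=0,\quad\text{where }P_ax=\Phi^{t_a(x)}(x).$$
By uniqueness, $t_{a^\psi}=t_a\circ\psi$ near $K$.

Let $v_a(x)$ be the $\xi_x$-component of $\exp_x^{-1}(P_ax)$ in the splitting $T_xY=\xi_x\oplus\mathbb RZ$. The hypersurface $\{a(x,\cdot)=0\}$ is tangent to $\xi_x$ at $x$. Hence
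$$P_ax=\exp_x\big(v_a(x)+e_a(x,v_a(x))Z\big),$$
where $e_a(x,v)$ is smooth and $O(|v|^2)$. In particular, $v_a(x)=0$ if and only if $P_ax=x$. Taylor's formula in $v$, with integral remainder, gives two facts.

**(T1)** If a function or tensor field $c$ vanishes at every point of the diagonal, then $c(x,P_ax)$ is a linear expression in $v_a(x)$ with coefficients smooth in $x$. At $x\in K$, the coefficients are the derivative of $c(x,\cdot)$ along $\xi_x$.

**(T2)** If a function $c$ and its differential vanish on the diagonal, then $c(x,P_ax)$ is a quadratic form in $v_a(x)$ with coefficients smooth in $x$. At $x\in K$, this form is half the Hessian of $c(x,\cdot)$ on $\xi_x$.

All these constructions depend smoothly on a parameter if $a$ does.

Consider the 1-form
$$\beta_a=da+{\rm pr}_1^*\alpha-{\rm pr}_2^*\alpha.$$
It vanishes at every point of the diagonal, so its derivative $\nabla\beta_a$ there is independent of a connection. This derivative is zero in directions tangent to the diagonal. Its antisymmetrization is $d\beta_a={\rm pr}_1^*d\alpha-{\rm pr}_2^*d\alpha$. For $u,w\in\xi_x$ define
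$$B_a(u,w)=(\nabla_{(0,u)}\beta_a)(0,w).$$
The preceding remarks give
$$(\nabla_{(0,u)}\beta_a)(w,w)=-d\alpha(u,w),\qquad B_a(u,w)-B_a(w,u)=-d\alpha(u,w).\tag{6}$$
If $a+c$ is another gauge, then
$$B_{a+c}=B_a+{\rm Hess}_y\,c\,|_\xi.\tag{7}$$

**Lemma 2.** *Near $K$ there is a smooth field $N_a$ of bilinear forms on $\xi\times TY$ such that*
$$dt_a=N_a(v_a,\cdot).\tag{8}$$
*At $x\in K$ we have $\nabla v_a=A$ on $\xi_x$ and $\nabla_Zv_a=0$. Moreover, for $u,w\in\xi_x$,*
$$N_a(u,w)=d\alpha(u,w)-B_a(u,Aw),\tag{9}$$
$${\rm Hess}\,t_a(u,w)=N_a(Au,w).\tag{10}$$

*Proof.* Differentiate $a(x,P_ax)=0$ in the direction $w$. Since the Reeb flow preserves $\alpha$, we obtain
$$dt_a(w)=-\frac{\beta_a(w,d\Phi^{t}w)}{d_ya(Z)},\qquad t=t_a(x),$$
where the forms on the right are evaluated at $(x,P_ax)$. Applying (T1) to $\beta_a$ gives (8).

On $K$ the denominator is $1$, so $N_a(u,w)=-(\nabla_{(0,u)}\beta_a)(w,w+Aw)$. By (6), this is (9).

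Since $v_a$ vanishes on $K$, so does $dt_a$. Thus $dP_a=d\Phi^T$ on $K$, which gives the stated derivative of $v_a$. Differentiating (8) at a point of $K$ gives (10). ∎

Call $a$ *regular* if $N_a|_{\xi\times\xi}$ is nondegenerate at every point of $K$. In that case put
$$\delta_a=\big|\det N_a|_{\xi\times\xi}\big|^{1/2},$$
with the determinant computed in any symplectic basis of $(\xi,d\alpha)$. This is a smooth positive function near $K$. Formula (9) is natural under $S$, so $\delta_{a^\psi}=\delta_a\circ\psi$ on $K$.

### 3.2 Correcting a strict contactomorphism

**Lemma 3.** *Let $\mathcal A$ be a convex $S$-invariant set of regular gauges. For $a\in\mathcal A$ and $\psi\in S$, there is a diffeomorphism $\Psi$ between neighbourhoods of $K$ such that*
$$\Psi|_K=\psi|_K,\qquad t_a\circ\Psi=t_a,\qquad\Psi^*(\delta_a\nu)=\delta_a\nu\ \text{ at every point of }K.$$

*Proof.* Put $c=a^\psi-a$ and $a_s=a+sc\in\mathcal A$ for $s\in[0,1]$. Write $t_s,P_s,v_s,N_s,\delta_s$ for the associated objects. They are defined on a common neighbourhood of $K$, on which we may assume that every $N_s|_{\xi\times\xi}$ is nondegenerate.

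Differentiate $a_s(x,P_sx)=0$ in $s$ and apply (T2). This gives
$$\partial_st_s=-\frac{c(x,P_sx)}{d_ya_s(Z)}=-\tfrac12Q_s(v_s,v_s),$$
where $Q_s$ is a smooth field of symmetric bilinear forms on $\xi$, equal to ${\rm Hess}_y\,c|_\xi$ on $K$.

Define $E_s\in{\rm End}(\xi)$ by $N_s(u,E_sw)=Q_s(u,w)$, and let $W_s=\frac12E_sv_s$. By (8),
$$\partial_st_s+dt_s(W_s)=0.$$
The vector field $W_s$ vanishes on the compact set $K$. So its flow $\Theta_s$ is defined near $K$ for all $s\in[0,1]$ and fixes $K$ pointwise. The last display shows that $t_s\circ\Theta_s=t_0$.

Now fix a point of $K$. Lemma 2 gives ${\rm div}\,W_s=\frac12{\rm tr}(E_sA)$ there. By (7) and (9),
$$\partial_sN_s(u,w)=-Q_s(u,Aw)=-N_s(u,E_sAw).$$
Hence $\partial_s\log\delta_s=-\frac12{\rm tr}(E_sA)=-{\rm div}\,W_s$. The Jacobian of $\Theta_1$ on $K$ is therefore $\delta_0/\delta_1$.

Take $\Psi=\psi\circ\Theta_1$. The three assertions follow from $t_1=t_a\circ\psi$, from $\delta_1=\delta_a\circ\psi$ on $K$, and from $\psi^*\nu=\nu$. ∎

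For a regular gauge $a$, choose a compact neighbourhood $U$ of $K$ such that $U\cap F_T=K$, the objects above are defined near $U$, and $N_a|_{\xi\times\xi}$ is nondegenerate on $U$. Put
$$U_\varepsilon=\{x\in U:|t_a(x)-T|<\varepsilon\}.$$
This is a neighbourhood of $K$, so it has positive volume.

**Proposition 4.** *Let $\mathcal A$ be a convex $S$-invariant set of regular gauges, and let $a\in\mathcal A$. Suppose that, for some choice of $U$ and every open neighbourhood $O$ of $K$,*
$$\nu(U_\varepsilon\setminus O)/\nu(U_\varepsilon)\longrightarrow0\qquad(\varepsilon\to0).\tag{11}$$
*Then $K$ carries an $S$-invariant probability measure.*

*Proof.* Let $\mu_\varepsilon$ be the restriction of $\delta_a\nu$ to $U_\varepsilon$, normalized to have mass one. Let $\mu$ be a weak limit along a sequence $\varepsilon\to0$. The function $\delta_a$ is bounded above and away from zero on $U$. So (11) implies that $\mu$ is supported on $K$.

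Given $\psi\in S$, take $\Psi:O_1\to O_2$ from Lemma 3, with $O_1,O_2\subset U$ open. Write $\Psi^*(\delta_a\nu)=j\,\delta_a\nu$. Then $j=1$ on $K$, and we may assume $j>0$ on $O_1$. Since $t_a\circ\Psi=t_a$, the map $\Psi$ sends $O_1\cap U_\varepsilon$ onto $O_2\cap U_\varepsilon$. For $h\in C_c(O_2)$, change of variables gives
$$\int h\,d\mu_\varepsilon=\int_{O_1}(h\circ\Psi)\,j\,d\mu_\varepsilon.$$
Both integrands extend by zero to continuous functions on $Y$. In the limit, $\int_Kh\,d\mu=\int_Kh\circ\psi\,d\mu$. Every continuous function on $K$ is the restriction of such an $h$, so $\mu$ is $\psi$-invariant. ∎

### 3.3 Two sufficient conditions

**Proposition 5.** *Suppose that, for some gauge $a$ and constant $C$,*
$$a(x,\Phi^Tx)\le C\,d(x,\Phi^Tx)^2\quad\text{for all $x$ near $K$}.\tag{12}$$
*Then $K$ carries an $S$-invariant probability measure.*

*Proof.* Let $\mathcal A$ be the set of gauges for which there is $c>0$ with $a(x,\Phi^Tx)\le-c\,d(x,\Phi^Tx)^2$ near $K$. It is nonempty, because we can subtract $(C+1)d^2$ from the gauge in (12). It is convex. It is $S$-invariant because elements of $S$ are bi-Lipschitz, preserve $K$, and commute with $\Phi^T$.

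Let $a\in\mathcal A$. Since $0<\partial_ta(x,\Phi^tx)\le2$ near $K\times\{T\}$, we have
$$t_a(x)-T\ge\tfrac c2\,d(x,\Phi^Tx)^2\quad\text{near }K.\tag{13}$$
Both sides vanish on $K$ together with their differentials. Comparing Hessians and using (10) gives
$$N_a(Aw,w)\ge c|Aw|^2\qquad(x\in K,\ w\in\xi_x).$$
Suppose $N_a(\cdot,w)=0$. This inequality gives $Aw=0$. Then (9) gives $d\alpha(\cdot,w)=0$, so $w=0$. Thus every gauge in $\mathcal A$ is regular.

Choose $U$ on which (13) holds. For an open neighbourhood $O$ of $K$, the function $t_a-T$ is positive on the compact set $U\setminus O$. So $U_\varepsilon\subset O$ for small $\varepsilon$, and Proposition 4 applies. ∎

**Proposition 6.** *Suppose that $\dim Y=3$ and $\det A_x=0$ for all $x\in K$. Then $K$ carries an $S$-invariant probability measure.*

*Proof.* At a point of $K$, the map $I+A$ is an area-preserving linear map of a plane with eigenvalue $1$. Hence $A$ is nilpotent.

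Let $\mathcal A$ be the set of gauges for which $B_a$ is antisymmetric. It is convex and $S$-invariant. It is nonempty by (7): from any gauge $a$, subtract $\frac12B_a(v,v)$, where $v$ is the $\xi$-component of $\exp_x^{-1}y$.

For $a\in\mathcal A$, (6) gives $B_a=-\frac12d\alpha$. So on $K$,
$$N_a(u,w)=d\alpha\big(u,(I+\tfrac12A)w\big).$$
Since $A$ is nilpotent, $a$ is regular.

We now verify (11). Suppose $x\in U$ satisfies $t_a(x)=T$ and $dt_a(x)=0$. By (8), $v_a(x)=0$. Thus $\Phi^Tx=x$ and $x\in K$. So $t_a$ has no critical point at level $T$ in the compact set $U\setminus O$. Cover that part of the level set by finitely many charts in which $t_a$ is a coordinate. This gives
$$\nu(U_\varepsilon\setminus O)\le C_O\,\varepsilon$$
for small $\varepsilon$.

Next take a closed orbit $\gamma\subset K$. For $x\in\gamma$, choose orthonormal coordinates $(w_1,w_2)$ on $\xi_x$ whose first axis lies in $\ker A_x$. By (10), this axis lies in the kernel of ${\rm Hess}\,t_a|_{\xi_x}$. Taylor's theorem gives
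$$|t_a(\exp_xw)-T|\le C\,(|w_1|^3+w_2^2)$$
for small $w\in\xi_x$, uniformly in $x\in\gamma$.

The map $(x,w)\mapsto\exp_xw$ parametrizes a tubular neighbourhood of $\gamma$. Therefore
$$\nu(U_\varepsilon)\ge c\,\varepsilon^{1/3}\varepsilon^{1/2}=c\,\varepsilon^{5/6}$$
for some $c>0$ and all small $\varepsilon$. This proves (11), and Proposition 4 applies. ∎

## 4. Proof of Theorem A

It suffices to find an $S$-invariant probability measure on some $F_T$. Indeed, $F_T$ is the countable union of the $S$-invariant Borel sets of points with minimal period $T/k$, $k\ge1$. Restricting to one of positive measure and normalizing gives an orbit measure.

**Case 5: a nondegenerate orbit.** Suppose $x_0\in F_T$ and $\det A_{x_0}\neq0$. The set
$$\{x\in F_T:\det A_x=\det A_{x_0}\}$$
is compact and $S$-invariant. By the inverse function theorem for the local return map, $F_T$ is a single orbit segment near each point of this set. So the set is a finite union of closed orbits. Its normalized $\alpha$-length is $S$-invariant.

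**Case 1: dimension at most four.** If $\dim M=2$, take the normalized $\alpha$-length on the union of the boundary circles of one given length.

If $\dim M=4$, we use Taubes' theorem [Ta] that every Reeb flow on a closed 3-manifold has a closed orbit. Let $T$ be its period. If $\det A\ne0$ somewhere on $F_T$, apply Case 5. Otherwise apply Proposition 6 with $K=F_T$.

**Case 4: a clean fixed set.** For any gauge, the function $a(x,\Phi^Tx)$ vanishes on $F_T$. Its differential there is $(\Phi^T)^*\alpha-\alpha=0$. So the function is $O({\rm dist}(x,F_T)^2)$. The hypothesis gives $d(x,\Phi^Tx)\ge c\,{\rm dist}(x,F_T)$ near $F_T$ for some $c>0$. Thus (12) holds with $K=F_T$, and Proposition 5 applies.

**Case 2: convex domains.** Here $\lambda_x(w)=\frac12\omega(x,w)$, so $a(x,y)=\frac12\omega(x,y)$ is a gauge. Put
$$h(w)=\max_{y\in M}\tfrac12\,\omega(y,w).$$
We use Clarke's dual action principle ([Cl]; see [HZ, §1.5]) in the following form. There is a closed Reeb orbit of least period $T$, and every smooth curve $z:[0,T]\to\mathbb R^{2n}$ with $z(0)=z(T)$ satisfies
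$$\tfrac12\int_0^T\omega(z,\dot z)\,dt\le\int_0^Th(\dot z)^2\,dt.\tag{14}$$
Take this $T$ and $K=F_T$.

The curvature assumption makes $h$ smooth away from $0$. For $y\in Y$, the linear function $\frac12\omega(\cdot,Z(y))$ vanishes on $T_yY$ and equals $1$ at $y$. So it attains its maximum over $M$ at $y$. Consequently
$$h(Z(y))=1,\qquad d(h^2)_{Z(y)}=\omega(y,\cdot).$$

For $x$ near $K$, put
$$\gamma(t)=\Phi^tx,\qquad\Delta=\gamma(T)-\gamma(0),\qquad b=\frac1T\int_0^T\gamma\,dt.$$
The curve $z(t)=\gamma(t)-t\Delta/T$ is closed. Taylor's theorem gives, uniformly in $x$,
$$\int_0^Th(\dot z)^2dt=T-\omega(b,\Delta)+O(|\Delta|^2).$$
On the other hand, $\int_0^T(t/T)\dot\gamma\,dt=\gamma(T)-b$, so
$$\tfrac12\int_0^T\omega(z,\dot z)\,dt=T-\tfrac12\omega(b,\Delta)-\tfrac12\omega(\Delta,\gamma(T)-b)=T-\omega(b,\Delta)+a(x,\Phi^Tx).$$
By (14), $a(x,\Phi^Tx)\le C|\Delta|^2$. This gives (12), and Proposition 5 applies.

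**Case 3: cotangent disk bundles.** Let $\Sigma$ be the base manifold. By Case 1 we may assume $\dim\Sigma\ge3$, so that $\pi_1(Y)\cong\pi_1(\Sigma)$. The Reeb flow is the geodesic flow.

Let $T$ be the least length of a noncontractible loop in $\Sigma$. It is attained by a closed geodesic. Let $K$ consist of the points $x\in F_T$ for which the loop $(\Phi^tx)_{0\le t\le T}$ is noncontractible in $Y$. Then $K$ is nonempty, $S$-invariant, and open and closed in $F_T$.

Write points of $Y$ as $(q,\eta)$, with $\eta$ a unit covector at $q$. Use the gauge
$$a\big((q,\eta),(q',\eta')\big)=\eta(\exp_q^{-1}q').$$
For $x$ near $K$, let $\gamma:[0,T]\to\Sigma$ be its geodesic. Let $w(t)$ be the parallel field along $\gamma$ with $w(T)=\exp_{\gamma(T)}^{-1}\gamma(0)$. The loop $t\mapsto\exp_{\gamma(t)}(tw(t)/T)$ is close to a noncontractible closed geodesic, so its length is at least $T$. By the first variation formula, its length is
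$$T+\langle\dot\gamma(T),w(T)\rangle+O(|w(T)|^2)=T+a(\Phi^Tx,x)+O\big(d(x,\Phi^Tx)^2\big).$$
Since $a(y,x)=-a(x,y)+O(d(x,y)^2)$, we obtain (12), and Proposition 5 applies. ∎

## 5. Defects

### 5.1 Reduction to the boundary

The set $\mathcal L$ is a group under $u*u'=u\circ\Phi^{u'}+u'$. In the notation of §2, $(u*u')_x=u_x\circ u'_x$.

**Lemma 7.** *For every $u\in\mathcal L$ there is $(g,f)\in\widehat G$ with $g|_Y=\Phi^u$ and $f|_Y=u$. If $q$ is a homogeneous quasi-morphism on $G$ extending ${\rm Cal}$, then*
$$q_\partial(u)=\big(q(g)+\mathcal I(g,f)\big)/V$$
*is a well-defined homogeneous quasi-morphism on $\mathcal L$, and $D(q_\partial)\le D(q)/V$.*

*Proof.* The isotopy $\Phi^{su}$, $s\in[0,1]$, is generated by $b_sZ$, where $b_s=u\circ(\Phi^{su})^{-1}$. Take a collar $(1-\varepsilon,1]\times Y$ on which $\lambda=r\alpha$. Let $H_s=(1-r)b_s$ near $Y$, cut off inside the collar. Then $H_s$ vanishes on $Y$, and its Hamiltonian field equals $b_sZ$ there. Its time-one map $g$, with the action function (5), has the required boundary values.

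The homogeneous quasi-morphism $(q+\mathcal I)/V$ on $\widehat G$ has defect $D(q)/V$. Since $q$ extends ${\rm Cal}$, it vanishes on the kernel of the restriction homomorphism $(g,f)\mapsto(g|_Y,f|_Y)$. So it descends to the image. The image contains $\mathcal L$ as the subgroup $\{(\Phi^u,u)\}$. ∎

Multiplying $\lambda$ by $c>0$ multiplies ${\rm Cal}$, $\tau_\mu$ and $VT$ by $c^{n+1}$. In §§5.2–5.3 we may therefore assume $T=2\pi$.

As in the classical examples for the Milnor–Wood inequality, we use Möbius transformations. Identify $\mathbb R/2\pi\mathbb Z$ with the unit circle, and let $r_\theta(t)=t+\theta$. For $|w|<1$, let $m_w:\mathbb R\to\mathbb R$ be the lift of $\zeta\mapsto(\zeta+w)/(1+\bar w\zeta)$ that is continuous in $w$ and has $m_0={\rm id}$. Then $r_tm_wr_{-t}=m_{e^{it}w}$.

**Lemma 8.** *Fix $\theta\in(0,\pi)$ and put $s_0=(1+\cos\theta)/2$. There are a diffeomorphism $\kappa:[0,s_0)\to[0,2\pi-2\theta)$ and a smooth map $c$ into the open unit disk, with $c(e^{it}w)=e^{it}c(w)$, such that for $|w|^2<s_0$,*
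$$r_\theta\,\big(m_wr_\theta m_w^{-1}\big)=m_{c(w)}\;r_{2\theta+\kappa(|w|^2)}\;m_{c(w)}^{-1}.\tag{15}$$

*Proof.* Put $s=|w|^2$. In $SU(1,1)$, represent $r_\theta$ by ${\rm diag}(e^{i\theta/2},e^{-i\theta/2})$ and $m_w$ by $(1-s)^{-1/2}\begin{pmatrix}1&w\\ \bar w&1\end{pmatrix}$. Half the trace of the left side of (15) is $(\cos\theta-s)/(1-s)$. On $[0,s_0]$ this has negative derivative and runs from $\cos\theta$ to $-1$.

For $s<s_0$ the product is therefore elliptic. Its unique fixed point $c(w)$ in the open disk is smooth in $w$, and is equivariant by uniqueness. Conjugating by $m_{c(w)}$ turns the product into a translation of $\mathbb R$. The amount of translation is continuous in $w$ and equals $2\theta$ at $w=0$. Hence it is $2\theta+\kappa(s)$, where
$$\kappa(s)=2\arccos\frac{\cos\theta-s}{1-s}-2\theta.\qquad∎$$

### 5.2 Proof of Theorem B(3)

Let $q=\bar\tau_\mu$. By (4) and Lemma 7, it suffices to show $D(q_\partial)\ge2\pi$. By the definition of $\tau_\mu$ and dominated convergence,
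$$q_\partial(u)=\lim_{k\to\infty}\frac1k\int u^{*k}\,d\mu=\int{\rm tn}(u_x)\,d\mu(x).$$
Fix a small $\varepsilon>0$. Lemma 8 provides $\theta$ and a lift $b(t)=t+e(t)$ of a circle diffeomorphism such that
$${\rm tn}(r_\theta b)-\theta-{\rm tn}(b)>2\pi-\varepsilon.$$
We construct an element of $\mathcal L$ that acts approximately as $b$ on most orbits.

*Step 1: a phase function.* There are a compact Reeb-invariant set $C\subset F_{2\pi}$ with $\mu(C)>1-\varepsilon$, and a continuous map $\sigma:C\to\mathbb R/2\pi\mathbb Z$ with $\sigma(\Phi^tx)=\sigma(x)+t$.

Indeed, each orbit of minimal period $2\pi$ has an invariant open neighbourhood in $F_{2\pi}$ on which such a map exists. One takes the argument of $\int_0^{2\pi}h(\Phi^tx)e^{-it}dt$, where $h:Y\to\mathbb C$ is continuous and chosen so that this integral is nonzero on the orbit. Countably many of these neighbourhoods cover a set of full measure. Make them disjoint, keep finitely many, and approximate those from inside by compact invariant sets. The union of these compact sets is $C$.

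*Step 2: approximation.* The function $u_0=e\circ\sigma$ is a uniform limit on $C$ of elements of $\mathcal L$.

Extend $u_0$ continuously to $Y$. For a nonnegative mollifier $\rho$ on $\mathbb R$, write $J_\rho u=\int\rho(t)\,u\circ\Phi^t\,dt$. Choose $\rho$ so that $J_\rho u_0$ is close to $u_0$. On $C$ we have $ZJ_\rho u_0>-1$, because $e'>-1$.

Since $ZJ_\rho u=-J_{\rho'}u$, both properties persist if $u_0$ is replaced inside $J_\rho$ by a sufficiently close smooth function. We obtain a smooth function $u_1$, close to $u_0$, with $Zu_1\ge-1+\eta$ on an open neighbourhood $O$ of $C$, for some $\eta\in(0,1)$.

For $s>0$, choose a smooth $\chi_0:Y\to[0,1]$ equal to $1$ on $C$ and supported in $\bigcap_{|t|\le s}\Phi^t(O)$. Put $\chi=\frac1{2s}\int_{-s}^s\chi_0\circ\Phi^t\,dt$. Then $\chi=1$ on $C$, $\chi$ is supported in $O$, and $|Z\chi|\le1/(2s)$. For large $s$, the function $u=\chi u_1$ lies in $\mathcal L$ and equals $u_1$ on $C$.

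*Step 3: conclusion.* For $x\in C$, the map $u_x$ is conjugate by a translation to a map uniformly close to $b$. If the approximation is good enough, then
$${\rm tn}(r_\theta u_x)-\theta-{\rm tn}(u_x)>2\pi-2\varepsilon\qquad(x\in C).$$
On the rest of $F_{2\pi}$, the left side is at least $-2\pi$. Regard $\theta$ as a constant element of $\mathcal L$ and integrate:
$$D(q_\partial)\ge q_\partial(\theta*u)-q_\partial(\theta)-q_\partial(u)\ge(1-\varepsilon)(2\pi-2\varepsilon)-2\pi\varepsilon.$$
Let $\varepsilon\to0$. ∎

### 5.3 Proof of Theorem C

For any Liouville domain, Stokes' theorem gives
$$\int_Mg^*\lambda\wedge\lambda\wedge\omega^{n-1}=\int_Mdf\wedge\lambda\wedge\omega^{n-1}=\int_Yf\nu-\int_Mf\omega^n.\tag{16}$$
In the Zoll case this is $\tau_\mu(g)$.

Let $q$ be any homogeneous quasi-morphism extending ${\rm Cal}$. By Lemma 7, it suffices to show $D(q_\partial)\ge2\pi$.

A lift $(g,f)$ of the constant $2\pi\in\mathcal L$ has $g|_Y={\rm id}$ and $f|_Y=2\pi$. Thus $g\in G_{\rm rel}$ and ${\rm Cal}(g)=2\pi V-\mathcal I(g,f)$. Therefore
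$$q_\partial(2\pi)=2\pi.\tag{17}$$
The smooth Reeb-invariant functions form an abelian subgroup of $\mathcal L$, on which $*$ is addition. So $q_\partial$ is additive on them.

Through $u\mapsto(u_x)_{x\in Y}$, elements of $\mathcal L$ correspond to smooth families of lifts of orientation-preserving circle diffeomorphisms satisfying $u_{\Phi^tx}=r_{-t}u_xr_t$. Call a smooth function $w:Y\to\mathbb C$ *equivariant* if $w(\Phi^tx)=e^{-it}w(x)$. If in addition $|w|<1$, the family $m_{w(x)}$ is an element of $\mathcal L$.

Fix $\theta\in(0,\pi)$. For equivariant $w$ with $|w|^2<s_0$, the function $c(w)$ is also equivariant. So (15) is an identity in $\mathcal L$. Conjugation invariance and additivity give
$$\big|q_\partial\big(\kappa(|w|^2)\big)\big|=\big|q_\partial\big(2\theta+\kappa(|w|^2)\big)-2q_\partial(\theta)\big|\le D(q_\partial).\tag{18}$$

For $n\ge2$ the circle bundle $Y\to Y/S^1$ is nontrivial, so every equivariant function has zeros. We therefore use many such functions. They are the sections of a complex line bundle over $Y/S^1$, which has real dimension $2n-2$. For $k>n$, transversality gives equivariant functions $z_1,\dots,z_k$ such that no $n$ of them have a common zero.

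At each point, at least $k-n+1$ of the $z_j$ are nonzero. By compactness, for small $\varepsilon>0$,
$$\varrho:=\sum_{j=1}^k\frac{|z_j|^2}{|z_j|^2+\varepsilon}>k-n\quad\text{on }Y.$$
Let $N=\lfloor(k-n)(1-\theta/\pi)\rfloor$, with $k$ large enough that $N\ge1$. Put
$$h_j=\frac{2\pi N}{\varrho}\cdot\frac{|z_j|^2}{|z_j|^2+\varepsilon}.$$
These are invariant functions with $0\le h_j<2\pi-2\theta$ and $\sum_jh_j=2\pi N$.

The function $\kappa^{-1}(t)/t$ is smooth and positive on $[0,2\pi-2\theta)$. So $\kappa^{-1}(h_j)=|z_j|^2\phi_j^2$ for a smooth positive invariant function $\phi_j$. Thus $w_j=\phi_jz_j$ is equivariant and $h_j=\kappa(|w_j|^2)$. By (17) and (18),
$$2\pi N=q_\partial(2\pi N)=\sum_{j=1}^kq_\partial(h_j)\le k\,D(q_\partial).$$
Letting $k\to\infty$ gives $D(q_\partial)\ge2\pi-2\theta$. Finally let $\theta\to0$. ∎

### 5.4 The contact volume cannot replace an orbit measure

Let $M=\{\pi|z_1|^2/a_1+\pi|z_2|^2/a_2\le1\}\subset\mathbb C^2$, with $a_1/a_2$ irrational. We show that the function (16) is not a quasi-morphism on $G$.

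Fix a nonzero smooth function $\chi=\chi(|z_1|^2)$ on $Y$, with values in $[0,1]$ and support in $\{z_1z_2\ne0\}$. For integers $k_1,k_2$, put
$$\zeta=\chi\,e^{i(k_1\arg z_1+k_2\arg z_2)}.$$
Then $Z\zeta=i\varepsilon\zeta$, where $\varepsilon=2\pi(k_1/a_1+k_2/a_2)$ can be made positive and arbitrarily small.

The functions $u={\rm Re}\,\zeta/(2\varepsilon)$ and $w={\rm Im}\,\zeta/(2\varepsilon)$ lie in $\mathcal L$. By Lemma 7, choose $g,h\in G$ lifting $u$ and the inverse of $w$ in $\mathcal L$. By (3), the value of (16) at $gh$, minus its values at $g$ and $h$, is
$$\int_Y\big(u\circ(\Phi^w)^{-1}-u\big)\nu=\int_Yu\,(Zw)\,\nu=\frac1{8\varepsilon}\int_Y\chi^2\nu.$$
This is unbounded as $\varepsilon\to0$. Theorems A and B nevertheless apply to $M$.
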